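\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Binary Cubic Forms with Five Representations of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the binary cubic forms $F$ for which the Thue equation $F(x,y)=1$ has five integral solutions. Three infinite families of such forms are known, and Bennett and Ghadermarzi suggested that there are no others. We prove this for families given by polynomials in a parameter. More generally, apart from finitely many classes, a form of discriminant $D>0$ belongs to one of the three families whenever it has five solutions at which its Hessian is at most $D^{2+\eta}$, where $\eta>0$ is an absolute constant. Under the $abc$ inequality, the condition on the Hessian can be dropped.
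\end{abstract}
\maketitle

\section{Introduction and statements of the results}\label{Intro}

Let $F(x,y)=a_0x^3+a_1x^2y+a_2xy^2+a_3y^3$ be an irreducible form with integral coefficients, discriminant $D$ and Hessian
$$
H(x,y)=(a_1^2-3a_0a_2)x^2+(a_1a_2-9a_0a_3)xy+(a_2^2-3a_1a_3)y^2 .
$$
We denote by $N_F$ the number of solutions in integers of the Thue equation
\begin{equation}\label{Thue}
F(x,y)=1.
\end{equation}
This number depends only on the equivalence class of $F$ under $GL_2(\mathbb Z)$.

Suppose that $D>0$. In 1983, Evertse \cite{Eve} proved that $N_F\le 12$, and in 2001, Bennett \cite{Ben} lowered the bound to $10$. Okazaki \cite{Oka} showed that $N_F\le7$ when $D$ is large. Nagell, Peth\H{o} and Lippok conjectured that $N_F\le 5$ for $D>361$ (see \cite[Conjecture 1.7]{Ben}). Recently the bounds $8$ and $6$ were obtained, with one exceptional class, in \cite{Eight} and \cite{Six}. The first of these papers also derives the bound $5$ for large $D$ from the $abc$ inequality. A proof of the full conjecture is given in \cite{Five}.

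It remains to say which forms attain the bound. Three infinite families are known:
\begin{align*}
F_{1,t}&=x^3-(t+1)x^2y+txy^2+y^3,\\
F_{2,t}&=x^3-t^2xy^2+y^3,\\
F_{3,t}&=x^3-(t^4-t)x^2y+(t^5-2t^2)xy^2+y^3.
\end{align*}
Besides $(1,0)$, $(0,1)$ and $(t,1)$, the first has the solutions $(1,1)$ and $(1,-t-1)$, the second has $(-t,1)$ and $(1,t^2)$, and the third has $(t^4-2t,1)$ and $(1-t^3,\,t^8-3t^5+3t^2)$.

\textbf{Definition}. A form is called \emph{standard} if it is equivalent to $F_{1,t}$, $F_{2,t}$ or $F_{3,t}$ for some integer $t$.

Bennett and Ghadermarzi \cite{BG} suggested that these are the only infinite families with $N_F\ge5$. The question of which forms have five solutions is raised again in \cite{Five}, where a computation finds $356$ such classes with $0<D\le10^{10}$. Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $\eta>0$ with the following property. Apart from finitely many equivalence classes, every irreducible cubic form of discriminant $D>0$ for which \eqref{Thue} has five solutions with
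$$
H(x,y)\le D^{2+\eta}
$$
is standard.
\end{thm}

The exponent $2$ is the one that occurs in Davenport's inequality for polynomials and in Hall's conjecture for integers. Since Theorem \ref{main} reaches beyond it, we can confirm the suggestion of Bennett and Ghadermarzi for all polynomial families.

\begin{thm}\label{poly}
Let $F_t(x,y)$ be a cubic form with coefficients in $\mathbb Z[t]$ and non-constant discriminant. Suppose that $F_t(x,y)=1$ has five solutions in $\mathbb Z[t]^2$. Then $F_t$ is standard for all but finitely many integers $t$.
\end{thm}

By the $abc$ inequality we mean the statement that, for every $\epsilon>0$, coprime positive integers with $a+b=c$ satisfy $c\ll_\epsilon \operatorname{rad}(abc)^{1+\epsilon}$. It is a hypothesis of the next theorem, and of no other theorem in this manuscript.

\begin{thm}\label{abc}
Assume the $abc$ inequality. Then, apart from finitely many equivalence classes, an irreducible cubic form has $N_F\geq 5$ if and only if it is standard. The number of classes with $N_F\ge5$ and $0<D\le X$ is
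$$
X^{1/4}+(X/4)^{1/6}+2X^{1/18}+O(1).
$$
\end{thm}

\textbf{Remark}. For $X=10^{10}$ the three main terms add up to about $360$. Exceptional classes do exist, and we do not determine them. For instance, the form $x(x-3y)(x-12y)+y^3$ of discriminant $108729$ is not standard, and it has the solution $(63,-2294)$ in addition to the four evident ones.

For negative discriminants, Delone and Nagell proved that $N_F\le3$ unless $D=-23,-31,-44$ (see \cite{DF} and \cite{Nag}). A small part of our argument gives the corresponding classification.

\begin{thm}\label{neg}
There is an absolute constant $\eta>0$ such that, apart from finitely many classes, every irreducible cubic form of discriminant $D<0$ for which \eqref{Thue} has three solutions with $|H(x,y)|\le |D|^{2+\eta}$ is equivalent to
$$
x^3+txy^2+y^3\qquad\text{or}\qquad x^3+tx^2y+t^2xy^2+y^3
$$
for some integer $t$.
\end{thm}

In Section \ref{Prel}, we fix the notation and collect some identities. In Section \ref{Sub}, we deduce Theorems \ref{poly} and \ref{abc} from Theorem \ref{main}. In Section \ref{LC}, we take a sequence of counterexamples to Theorem \ref{main} and pass to a limit, in which the five solutions become lattice points on three rays. Section \ref{Zero} treats the case where one of these points is the origin. In Section \ref{Par}, we show that in the remaining cases the sequence has a polynomial parametrization, and that this imposes a congruence modulo $3$ on the positions of the points. Sections \ref{One} and \ref{More} go through the possible configurations. Theorem \ref{neg} is proved in Section \ref{Neg}.

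Viewing the solutions as points of a lattice of units on a logarithmic curve is Okazaki's idea \cite{Oka}, and the gap principles \eqref{gap} are classical (see \cite{Eve}, \cite{Ben}, \cite{Oka}). The $abc$ inequality was applied to \eqref{Thue} in \cite{Eight}. The computation at the end of Section \ref{One} concerns split forms, whose polynomial families were studied by Ziegler \cite{Zie}. Our proofs do not depend on the results of \cite{Eight}, \cite{Six} or \cite{Five}.

\section{Preliminaries and Notation}\label{Prel}

\subsection{Solutions as vectors}

Let $F$ be irreducible with $D>0$, and put $\Delta=D^{1/6}$. We can write $F=L_1L_2L_3$ with real linear forms satisfying $L_1+L_2+L_3=0$, and these are unique up to order. Any given solution can be moved to $(1,0)$ by a change of variables. Then $f(X)=F(X,1)$ is monic, and if $\alpha_1,\alpha_2,\alpha_3$ are the conjugates of a root $\alpha$ of $f$,
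\begin{equation}\label{Lk}
L_k(x,y)=-\Delta^2\,\frac{x-\alpha_ky}{f'(\alpha_k)}.
\end{equation}
We identify a solution with the vector $P=(P_1,P_2,P_3)$ of the values of the $L_k$, so that $P_1+P_2+P_3=0$ and $P_1P_2P_3=1$. Vectors are multiplied coordinatewise, and $|P|=\max_k|P_k|$. The quotient of two solutions is the vector of conjugates of a unit of norm $1$ in $\mathbb Z[\alpha]$.

Let $d(P,Q)$ be the determinant of two distinct solutions, regarded as elements of $\mathbb Z^2$. It is a non-zero integer. From \eqref{Lk} we get, for $k\neq l$,
\begin{equation}\label{det}
|P_kQ_l-P_lQ_k|=\Delta\,|d(P,Q)|,\qquad H(P)=\tfrac12\Delta^2\sum_k P_k^2\asymp\Delta^2|P|^2.
\end{equation}

\textbf{Definition}. The \emph{type} of a solution $P$ is the first index $k$ for which $|P_k|$ is minimal.

If $P$ has type $1$, then
\begin{equation}\label{shape}
|P_2|\asymp|P_3|\asymp|P|,\qquad |P_1|\asymp|P|^{-2},\qquad \bigl|\log|P_2/P_3|\bigr|\asymp|P|^{-3}.
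\end{equation}
Hence, if $P$ and $Q$ are distinct solutions of the same type and $|P|\le|Q|$,
\begin{equation}\label{same}
\Delta\,|d(P,Q)|\ll |Q|/|P|^2 .
\end{equation}

\textbf{Definition}. A \emph{monomial} is a product of integral powers of solutions in which the exponents add up to $1$.

\begin{lemma}\label{trace}
A monomial $Y$ with $|Y|<\Delta^2/3$ is a solution.
\end{lemma}
\begin{proof}
We have $Y_k=-\Delta^2\varepsilon_k/f'(\alpha_k)$, where $\varepsilon=c_0+c_1\alpha+c_2\alpha^2$ is a unit of norm $1$ in $\mathbb Z[\alpha]$. By Euler's identities, $Y_1+Y_2+Y_3=-c_2\Delta^2$. Thus $c_2=0$.
\end{proof}

\subsection{Pairs and triples of solutions}

The cubic covariant $G$ of $F$ has integral coefficients, and at every solution
\begin{equation}\label{syz}
4H^3=G^2+27D .
\end{equation}
Let $P,Q$ be distinct solutions, $d=d(Q,P)$ and $\theta=P/Q$. Then
\begin{equation}\label{uv}
F(xQ+yP)=x^3+ux^2y+vxy^2+y^3,
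\end{equation}
where $u=\sum\theta_k$ and $v=\sum\theta_k^{-1}$ are integers. By covariance,
\begin{gather}
d^6D=u^2v^2-4u^3-4v^3+18uv-27,\label{disc}\\
d^2H(Q)=u^2-3v,\quad d^2H(P)=v^2-3u,\quad d^3G(Q)=2u^3-9uv+27.\label{cov}
\end{gather}

\begin{lemma}\label{power}
The monomial $Q\theta^2$ is not a solution. If $Q\theta^3$ is a solution then $u=0$. If $Q\theta^4$ is a solution then $v=u^2$. If $Q\theta^5$ is a solution then $|u|,|v|\le1$.
\end{lemma}
\begin{proof}
If $Q\theta^n$ is a solution, then $\theta^n\in\mathbb Q+\mathbb Q\theta$. Since $\theta^3=u\theta^2-v\theta+1$, the coefficient of $\theta^2$ in $\theta^n$ is $1$, $u$, $u^2-v$ and $u^3-2uv+1$ for $n=2,3,4,5$.
\end{proof}

\begin{lemma}\label{triple}
Let $Q=(1,0)$, $P=(0,1)$ and $R=(x,y)$ be distinct solutions.
\begin{enumerate}
\item If $P^4Q^{-2}R^{-1}$ is a solution, then $x^4=x-uy$.
\item If $P^5Q^{-3}R^{-1}$ is a solution, then $x^5=x^2-uxy+(u^2-v)y^2$.
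\item If $P^6Q^{-3}R^{-2}$ is a solution and $y=1$, then
$$6x^5-x^6f'(x)=3x^2-2ux+u^2-v.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n$ and $-j$ be the exponents of $P$ and $R$. The hypothesis gives an identity $X^n-(x-yX)^jL(X)=f(X)g(X)$ with $\deg L\le1$. Comparing the highest coefficients, we find that $g$ is, respectively,
$$
X-u,\qquad X^2-uX+u^2-v,\qquad X^3-uX^2+(u^2-v)X+\text{constant}.
$$
In the first two cases put $X=x/y$ and use $f(x/y)=y^{-3}$. In the third, the derivative of $X^6/f-g$ vanishes at $x$, and $f(x)=1$.
\end{proof}

\subsection{Theorems of Siegel, Davenport and Thomas}

\begin{prop}[Siegel \cite{Sie}; see also {\cite[Chapter 7]{Ser}}]\label{siegel}
Let $\varphi$ be a non-constant rational function on a smooth, projective, geometrically irreducible curve, both defined over $\mathbb Q$. If $\varphi$ takes integral values at infinitely many rational points, then the curve has genus $0$, and $\varphi$ has either a single pole or two poles that are conjugate over a quadratic field.
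\end{prop}

We will also use two standard consequences. Let $U\in\mathbb Q[T]$ be non-zero, and let $T$ run through infinitely many rationals of bounded denominator. If the values of $U$ are squares, then $U$ has at most two roots of odd multiplicity. If they are cubes, then $U$ has at most one root of multiplicity prime to $3$.

\begin{prop}[Davenport \cite{Dav}]\label{dav}
If $g,h\in\mathbb C[t]$, $h$ is non-constant and $h^3\ne g^2$, then $\deg(h^3-g^2)\ge\frac12\deg h+1$.
\end{prop}

\begin{prop}[Thomas \cite{Tho}]\label{thomas}
If $|u|$ is large, the form $x^3+ux^2y-(u+3)xy^2+y^3$ represents $1$ exactly three times.
\end{prop}

\section{Sublattices and the proof of Theorems \ref{poly} and \ref{abc}}\label{Sub}

The next lemma will allow us to restrict $F$ to the sublattice of $\mathbb Z^2$ spanned by some of its solutions.

\begin{lemma}\label{index}
If the form \eqref{uv} is one of
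$$
F_{1,t},\qquad F_{3,t},\qquad x^3+txy^2+y^3,\qquad x^3+tx^2y+t^2xy^2+y^3,
$$
then $d=\pm1$. In particular, if the restriction of $F$ to a sublattice of $\mathbb Z^2$ is standard, then $F$ is standard.
\end{lemma}
\begin{proof}
Let $\ell$ be a prime factor of $d$. By \eqref{cov}, $\ell^2$ divides $u^2-3v$ and $v^2-3u$. For $F_{1,t}$ this is impossible, because
$$
(2t+5)(t^2-t+1)-(2t-3)(t^2+3t+3)=14 .
$$
For $F_{3,t}$, with $w=t^3$, the two numbers are $t^2(w^2-5w+7)$ and $t\bigl((w+1)(w^2-5w+7)+5(w-2)\bigr)$. If $\ell\nmid t$, it follows that $\ell\mid w-2$, and then $w^2-5w+7\equiv1\pmod\ell$, which is absurd. So $\ell\mid t$. For the last two forms, $\ell\mid t$ follows from $\ell^2\mid u^2-3v$.

In each of these three cases $\ell$ divides both $u$ and $v$, and $\ell^2$ divides one of them. By the symmetry of \eqref{disc}, say $\ell^2\mid v$. Then \eqref{disc} gives $\ell=3$ and $4(u/3)^3+1\equiv0\pmod 9$. This congruence has no solution.
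\end{proof}

We now assume Theorem \ref{main}. A reducible form with $D\ne0$ has at most four solutions, since its linear and quadratic factors must both be $1$ or both be $-1$. By the theorem of Delone and Nagell, a form with five solutions and $|D|>44$ is therefore irreducible and has $D>0$.

In the situation of Theorem \ref{poly}, Proposition \ref{dav} and \eqref{syz} give $\deg H<2\deg D$ for each of the five solutions. For large $|t|$ these solutions are distinct and satisfy $H\le D^2$. As $|D|\to\infty$, Theorem \ref{poly} follows.

Next assume the $abc$ inequality. If $G\neq 0$, we divide \eqref{syz} by the greatest common divisor of its terms and obtain $H^3\ll_\epsilon (H|G|D)^{1+\epsilon}$. Since $|G|\le2H^{3/2}$, every solution satisfies $H\le D^{2+\eta}$ once $D$ is large. This is also clear if $G=0$. The first assertion of Theorem \ref{abc} follows.

The three families have discriminants
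$$
(t^2+t-3)^2-32,\qquad 4t^6-27,\qquad t^{18}-10t^{15}+O(t^{12}).
$$
The form $F_{1,t}$ is equivalent to $F_{1,-1-t}$, and $F_{2,t}=F_{2,-t}$. Apart from this, members of one family with large $|t|$ have distinct discriminants. Moreover, $H(1,0)$ has order of magnitude $D^{1/2}$, $D^{1/3}$ and $D^{4/9}$, respectively, whereas \eqref{det} gives $H(P)H(Q)\gg D$ for distinct solutions. So a form of large discriminant belongs to at most one family. This gives the count in Theorem \ref{abc}.

\section{The Logarithmic Curve and its Limit}\label{LC}

Suppose that Theorem \ref{main} is false. There are finitely many classes of each discriminant. Hence there is a sequence of non-standard irreducible forms, with $D\to\infty$, whose five smallest solutions satisfy $|X|\le\Delta^{5+o(1)}$. Here the solutions are ordered by $|X|$. We restrict each form to the lattice spanned by these five solutions. This leaves their vectors unchanged and does not decrease $\Delta$, and by Lemma \ref{index} the new form is not standard. We may therefore assume that \emph{the five solutions span $\mathbb Z^2$}.

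Until the end of Section \ref{More} we work with this sequence and pass to subsequences freely. Limits are taken along the sequence, implied constants may depend on it, and monomials are formed from the five solutions with fixed exponents. We may assume that the types are constant and that
$$
\lambda(Y)=\lim\frac{1}{\log\Delta}\bigl(\log|Y_1|,\log|Y_2|,\log|Y_3|\bigr)
$$
exists for every monomial $Y$. Let $\Gamma$ be the set of these limits, and put
$$
e_1=(-2,1,1),\qquad e_2=(1,-2,1),\qquad e_3=(1,1,-2).
$$

\textbf{Definition}. The \emph{size} of a solution $X$ is $\lim\log|X|/\log\Delta$.

By \eqref{shape}, a solution of type $k$ and size $s$ has $\lambda(X)=se_k$. Our five sizes lie in $[0,5]$. By \eqref{det} and \eqref{same}, the sizes $s\le s'$ of two distinct solutions satisfy
\begin{equation}\label{gap}
s+s'\ge1,\qquad\text{and}\qquad s'\ge2s+1\ \text{ if the types are equal.}
\end{equation}

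\begin{lemma}\label{lattice}
The set $\Gamma$ is discrete, and two monomials with the same image under $\lambda$ are equal. A point of $\Gamma$ whose coordinates are all less than $2$ is the image of one of the five solutions.
\end{lemma}
\begin{proof}
A unit $\varepsilon\ne1$ of norm $1$ in $\mathbb Z[\alpha]$ satisfies $\Delta^3\le\prod_{k<l}|\varepsilon_k-\varepsilon_l|\le8|\varepsilon|^3$. Consider the group generated by the quotients of the five solutions. The logarithmic map, divided by $\log\Delta$, sends it isomorphically to a lattice of rank at most $2$ with bounded generators and with minimum at least $1-o(1)$. So a reduced basis is bounded, and so are the coordinates of the generators in it. On a subsequence these coordinates are constant and the basis converges to linearly independent vectors. This proves the first assertion.

By \eqref{gap}, four of the solutions have size at least $1/2$. Two of these have the same type, so the largest size is at least $2$. A monomial whose limit has all coordinates below $2$ is a solution by Lemma \ref{trace}. It is smaller than the largest of the five, and therefore it is one of them.
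\end{proof}

\begin{lemma}\label{two}
No three of the five solutions have the same type.
\end{lemma}
\begin{proof}
Suppose that $X,Y,Z$ have type $1$, with $X$ the smallest. Their limits are distinct and collinear. By Lemma \ref{lattice}, $X^aY^bZ^c=(1,1,1)$ with fixed integers $a,b,c$ and $a\ne0$. Comparing the second and third coordinates, we get $|X|^{-3}\ll|Y|^{-3}+|Z|^{-3}$ from \eqref{shape}. This contradicts \eqref{gap}.
\end{proof}

After renumbering the coordinates, we may name the solutions and their sizes as follows, with $|P|\ge|Q|$:
$$
\begin{array}{c|ccccc}
\text{solution}&P&P^*&Q&Q^*&R\\ \hline
\text{type}&1&1&2&2&3\\
\text{size}&p&p^*&q&q^*&r
\end{array}
$$
Here $2p+1\le p^*$, $2q+1\le q^*$ and $\max(q,1/2)\le p\le2$.

\begin{lemma}\label{four}
If all five sizes are positive, then $p^*\ge4p$.
\end{lemma}
\begin{proof}
Let $\theta=P^*/P$, and let $u,v,d$ belong to this pair. Since $|\theta_2|,|\theta_3|\to\infty$ and $\theta_1\theta_2\theta_3=1$,
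$$
u^2-4v=(\theta_2-\theta_3)^2-2\theta_1(\theta_2+\theta_3)+\theta_1^2=(\Delta dP_1)^2+o(1).
$$
If this integer is not zero, then $\Delta|d|\gg|P|^2$, and \eqref{same} gives $|P^*|\gg|P|^4$. Otherwise $u=2c$ and $v=c^2$ for an integer $c$. Then $Y=P^*-cP$ is a solution, and $F(xY+yP)=x^3-cxy^2+y^3$. By \eqref{disc} and \eqref{cov}, $H(Y)^3/D=27c^3/(4c^3-27)$ is bounded. So $Y$ has size $0$, contrary to the choice of the five solutions.
\end{proof}

\section{A Solution of Size Zero}\label{Zero}

\begin{prop}\label{positive}
All five sizes are positive.
\end{prop}
\begin{proof}
Suppose first that $r=0$, so that $p,q\ge1$. Then $\lambda(R)$, $\lambda(P)$, $\lambda(P^*)$ are collinear, and the resulting multiplicative relation shows that $|R_2/R_3|\to1$. In the same way $|R_1/R_3|\to1$. This is incompatible with $R_1+R_2+R_3=0$.

Now suppose that $q=0$, so that $1\le p\le2$. By Lemma \ref{lattice}, no point of $\Gamma$ lies strictly between $0$ and $pe_1$. Hence $P^*=Q(P/Q)^{p^*/p}$ with $p^*/p\in\{3,4,5\}$. We apply Lemma \ref{power}. The case $v=u^2$ is excluded by $u^2-3v>0$, and bounded $u,v$ are excluded by \eqref{disc}. So $u=0$. By Lemma \ref{index} we may take
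$$
F=x^3-cxy^2+y^3,\qquad Q=(1,0),\qquad P=(0,1).
$$
Then $\Delta\asymp\sqrt c$, the coordinates of $Q$ have absolute value $\asymp1$, and $p=1$. The roots satisfy $\alpha_1\sim1/c$ and $\alpha_2\sim-\alpha_3\sim\pm\sqrt c$.

Let $(x,y)$ be $Q^*$ or $R$, with size $s\geq 1$ and type $k$, and let $\{k,l\}=\{2,3\}$. Since $x-\alpha_ky\to0$, we have
\begin{equation}\label{asy}
x-\alpha_1y\sim x,\qquad x-\alpha_ly\sim2x,\qquad x-\alpha_ky\sim\frac1{2x^2},
\end{equation}
with $|x|=\Delta^{s+o(1)}$ and $|y|=\Delta^{s-1+o(1)}$. If $y=1$, then $c=x^2$ and $F$ is standard. So $y^3-1$ is a non-zero multiple of $x$, and $s\ge3/2$.

The lattice $\Gamma$ meets $\mathbb Re_1$ in $\mathbb Ze_1$. Let $h$ be the least positive number for which $\Gamma$ contains a point $ae_1+he_2$. The coordinates of such a point are all less than $2$ when $h/2-1<a<2-h$. If $h<4/3$, this interval is longer than $1$, and Lemma \ref{lattice} gives $q^*=h<4/3$, which is false. Hence $h\ge4/3$, and $q^*,r\in\{h,2h,3h\}$.

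Write $Q^*$ and $R$ as $(x,y)$ and $(x',y')$, in such an order that their sizes satisfy $s\le s'$. Then $s/s'=i/j$, where $(i,j)$ is $(1,1)$, $(1,2)$, $(1,3)$ or $(2,3)$. Put $n=js=is'$. Since $n(e_2+e_3)=-ne_1$ lies in $\Gamma$, the number $n$ is an integer, and
\begin{equation}\label{rel}
(x-\alpha y)^j(x'-\alpha y')^i(-\alpha)^n=1 .
\end{equation}

Suppose that $i<j$. We evaluate \eqref{rel} at $\alpha_1$ and at the root near $x'/y'$. By \eqref{asy}, $|x|^j|x'|^i\sim c^n$ and $|2x|^j(2x'^2)^{-i}c^{n/2}\sim1$. Therefore
\begin{equation}\label{cuberoot}
x'^{\,2i}/c^n\longrightarrow 2^{2(j-i)/3}.
\end{equation}
For a fixed complex $c$ with $4c^3\ne27$, only finitely many pairs of complex points of the curve $F=1$ satisfy \eqref{rel} at all three roots. Indeed, otherwise there would be an unbounded family of such pairs, and the logarithmic vectors of the two points would tend to infinity in opposite directions; but the only possible directions are $e_1,e_2,e_3$. So infinitely many of the points $(c,x,y,x',y')$ lie on one geometrically irreducible curve over $\mathbb Q$. They accumulate at a pole of $c$. By \eqref{cuberoot}, a function defined over $\mathbb Q$ takes a value of degree $3$ at this pole. This contradicts Proposition \ref{siegel}.

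Thus $i=j=1$ and $2\le n\le5$. Write $\alpha^{-n}=A+B\alpha+C\alpha^2$. By \eqref{rel}, $B^2-4AC=(xy'-x'y)^2$. Multiplication by $\alpha^{-1}=c-\alpha^2$ replaces $(A,B,C)$ by $(cA+B,C,-A)$. For $n=2,3,4,5$ we find that $B^2-4AC$ equals
$$
4c^3+1,\quad c^2(4c^3-3),\quad c(4c^6-11c^3+8),\quad 4c^9-19c^6+22c^3+1 .
$$
Each of these polynomials has at least three roots of odd multiplicity. So $c$ is bounded, a contradiction.
\end{proof}

\section{A Polynomial Parametrization}\label{Par}

\begin{prop}\label{quant}
There are a positive integer $\delta$ and five positive integers $\rho(X)$, with greatest common divisor $1$, such that the solution $X$ has size $\rho(X)/\delta$. Let $\rho_0$ be the least of the $\rho(X)$. Then the following hold.
\begin{enumerate}
\item There is a real $\tau=\Delta^{1/\delta+o(1)}$ such that, for $X,Y$ of different types,
$$
|X|\sim\tau^{\rho(X)},\qquad \Delta\,|d(X,Y)|=\tau^{\rho(X)+\rho(Y)}\bigl(1+O(\tau^{-3\rho_0})\bigr).
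$$
\item All five sizes are less than $5$.
\item If $X,Y$ have different types and $\rho(X)\not\equiv\rho(Y)\pmod3$, then
$$
\rho(X)+\rho(Y)\equiv\delta\pmod 3 .
$$
\end{enumerate}
\end{prop}
\begin{proof}
Number the solutions $X_1,\dots,X_5$, and let $k_i$ be the type of $X_i$. Read cyclically from the index $k_i$, the vector $X_i$ is proportional to $(-\epsilon_i,1,\epsilon_i-1)$, where $\epsilon_i\to0$ by Proposition \ref{positive}. We have $|X_i|=|\epsilon_i|^{-1/3}(1+O(|\epsilon_i|))$.

Let $n\in\mathbb Z^5$ satisfy $\sum n_i=0$ and $\sum n_i\lambda(X_i)=0$. Then $\prod X_i^{n_i}=(1,1,1)$. Dividing coordinate $k$ by coordinate $l$, we get
\begin{equation}\label{eps}
\prod_{k_i=k}\epsilon_i^{n_i}\prod_{k_i=l}\epsilon_i^{-n_i}=\pm\prod_i(1-\epsilon_i)^{m_i}
\end{equation}
with fixed integers $m_i$. A vector $s\in\mathbb R^5$ is orthogonal to all the exponent vectors on the left if and only if some affine map sends each $\lambda(X_i)$ to $s_ie_{k_i}$. Such a map sends each of the lines $\mathbb Re_1$ and $\mathbb Re_2$ into itself, so it is linear and diagonal in the basis $e_1,e_2$. It also sends $re_3$ into $\mathbb Re_3$, so it is a scalar. Hence the exponent vectors span the hyperplane orthogonal to the vector of sizes. In particular, the sizes are $\rho_i/\delta$, with coprime positive integers $\rho_i$ and a real number $\delta>0$.

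Choose integers $c_i$ with $\sum c_i\rho_i=1$, and put $\sigma=\prod\epsilon_i^{c_i}$ and $w_i=\epsilon_i\sigma^{-\rho_i}$. Then $|\sigma|=\Delta^{-3/\delta+o(1)}$. The exponent vector of $w_i$ lies in the above hyperplane. So \eqref{eps} gives
\begin{equation}\label{wi}
w_i^N=\prod_l(1-\sigma^{\rho_l}w_l)^{m_{il}}\qquad(1\le i\le5)
\end{equation}
with fixed integers $N>0$ and $m_{il}$. The $w_i$ are real, and therefore $w_i=\pm1+O(|\sigma|^{\rho_0})$, with signs that we may take to be constant. This proves (1) with $\tau=|\sigma|^{-1/3}$. By the implicit function theorem, \eqref{wi} also shows that each $w_i$ is the value at $\sigma$ of a fixed convergent power series, which has rational coefficients and is algebraic over $\mathbb Q(\sigma)$.

Consider the numbers $u^3$, $uv$, $v^3$ attached by \eqref{uv} to the pairs of solutions, and the quotients of the numbers $d(X_i,X_j)^3$. They are rational, and they are fixed rational functions of the $\epsilon_i$. Their Laurent series generate a field $K\subset\mathbb Q((\sigma))$. For a pair $X_i/X_j$ of different types we have
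\begin{equation}\label{uvsize}
|u|\sim\tau^{\rho_i+2\rho_j},\qquad |v|\sim\tau^{2\rho_i+\rho_j}.
\end{equation}
Thus $K$ is the function field of a geometrically irreducible curve over $\mathbb Q$, and our sequence gives infinitely many rational points on it. The order in $\sigma$ defines a rational point $\infty$, at which $uv$ has a pole. By Proposition \ref{siegel}, $K=\mathbb Q(T)$, where $T$ has its pole at $\infty$. The pole orders $\rho_i+2\rho_j$ and $\rho_i+\rho_j$ generate $\mathbb Z$, so $|T|\asymp\tau^3$.

Every element of $K$ with integral values along the sequence lies in $\mathbb Q[T]$. Indeed, it is either constant or has a pole at $\infty$, and by Proposition \ref{siegel} it then has no other pole. Applying this to $uv$, we see that the values of $T$ have bounded denominator. The ten integers $d(X_i,X_j)^3$ have no common factor, and they are proportional to the values of ten polynomials in $T$ without a common root. The factor of proportionality therefore takes finitely many values, and we may assume it is constant. So each $d(X_i,X_j)^3$ is a polynomial in $T$. For different types its degree is $\rho_i+\rho_j-\delta$, which shows that $\delta$ is an integer. By \eqref{disc} and \eqref{cov}, the integers $D$, $H(X_i)^3$ and $G(X_i)$ are polynomials in $T$ as well.

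The polynomials $u^3$, $v^3$, $d^3$, $H^3$ and all their products take values that are cubes. Hence there is a single $T_0$ away from which all their roots have multiplicity divisible by $3$. After the substitution $T=T_0+t^3$, each $H(X_i)^3$ is the cube of a polynomial in $\mathbb C[t]$ of degree $2(\rho_i+\delta)$, and $D$ has degree $6\delta$. By \eqref{syz} and Proposition \ref{dav}, $\rho_i<5\delta$. This is (2).

Finally, let $X_i,X_j$ have different types, with $\rho_i\not\equiv\rho_j\pmod3$. By \eqref{uvsize}, the degrees of $u^3$ and $v^3$ in $T$ are prime to $3$. So $u^3$, $v^3$ and $uv$ vanish at $T_0$, and by \eqref{disc} the polynomial $d^6D$ takes the value $-27$ there. Hence $d^3$ does not vanish at $T_0$, and its degree $\rho_i+\rho_j-\delta$ is divisible by $3$.
\end{proof}

By Lemma \ref{four}, we now have $p<5/4$. Let $z$ be the index, in the lattice of differences of $\Gamma$, of the sublattice spanned by $\lambda(Q)-\lambda(P)$ and $\lambda(R)-\lambda(P)$.

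\section{Configurations of Index One}\label{One}

In this section we assume that $z=1$. Then
$$
P^*=P^{1+i+j}Q^{-i}R^{-j},\qquad Q^*=Q^{1+i'+j'}P^{-i'}R^{-j'}
$$
with integers $i,j,i',j'$. Taking limits, we find
\begin{equation}\label{ij}
\begin{aligned}
iq&=jr,&\qquad p^*&=(1+j)p+i(p+q),\\
i'p&=j'r,& q^*&=(1+j')q+i'(p+q).
\end{aligned}
\end{equation}
So the four integers are positive. From $q+r\ge1$ we get $q\ge j/(i+j)$ and $r\ge i/(i+j)$. Since $p\ge\max(q,1/2)$ and $p+q\geq1$, it follows that $p^*\ge j+1$ and $p^*\ge i+(1+j)/2$. As $p^*<5$,
\begin{equation}\label{list}
i,j\le3,\qquad (i,j)\ne(3,3),\qquad q,r\ge1/4 .
\end{equation}
Put $a=|d(Q,R)|$, $b=|d(P,R)|$ and $c=|d(P,Q)|$. By Proposition \ref{quant}, $a\le(1+o(1))b$.

\begin{lemma}\label{coprime}
The integers $a,b,c$ are pairwise coprime. If $j=1$ then $c=1$, and if $i=1$ then $b=1$.
\end{lemma}
\begin{proof}
If a prime $\ell$ divides two of $a,b,c$, then $P,Q,R$ are proportional modulo $\ell$ in $\mathbb Z^2$. Their quotients are then congruent to rational integers modulo $\ell\,\mathbb Z[\alpha]$, and so are $P^*/P$ and $Q^*/P$. Thus all five solutions are proportional modulo $\ell$, although they span $\mathbb Z^2$.

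Let $j=1$ and let $\ell$ be a prime factor of $c$. Take $R=(1,0)$ and $P=(x,y)$. Modulo $\ell$, the unit $P^*/R$ is a non-zero constant times $(x-\alpha y)^2$. Its coefficient of $\alpha^2$ vanishes, so $\ell$ divides $|y|=b$, which is impossible. The case $i=1$ is the same.
\end{proof}

\begin{lemma}\label{split}
We have $a=1$, and $b=1$ or $c=1$.
\end{lemma}
\begin{proof}
Since $b=1$ implies $a=1$, it is enough to show that two of $a,b,c$ are equal to $1$. By Lemma \ref{coprime}, we may assume $i\ge2$.

Suppose that two of $P,Q,R$ have the same size, and let $\mu=\min(q,r)$. The absolute values of their determinants with the third solution are $\Delta^{s+o(1)}$ for some $s$, and have quotient $1+O(\Delta^{-3\mu+o(1)})$. Unless $p=q<r$, we have $s=p+\mu-1<2\mu$. If $p=q<r$, then $6p\le p^*<5$, and $s=p+r-1<r\le3\mu$. In both cases the two integers are equal. Being coprime, they are equal to $1$.

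It remains to exclude the case where $p,q,r$ are distinct. Here $p>q$, $i\ne j$ and $i'\ne j'$.

If $(i,j)=(2,3)$, then $q\ge3/5$ and $6p+2q<5$, so that $12/19<i'/j'<2/3$. This forces $j'\ge10$, and so $q^*>5$. If $(i,j)=(3,2)$, then $q\ge2/5$ and $6p+3q<5$, so that $18/19<i'/j'<3/2$. This forces $i'\ge4$ and $j'\ge3$, and again $q^*>5$.

So $j=1$. Then $c=1$, $p+q=1$ and $q<p<r$, which means that $j'<i'<ij'$. By \eqref{ij},
$$
q^*=i'+\frac{i'(1+j')}{i'+ij'},
$$
and this exceeds $5$ if $i'\ge4$. Three possibilities are left for $(i,i',j')$.

For $(2,3,2)$, the integers $\rho(Q),\rho(P),\rho(R)$ are $3,4,6$. By Proposition \ref{quant}, both $a^3$ and $b^2$ are $\tau^6(1+O(\tau^{-9}))$, so $a^3=b^2$. For $(3,3,2)$ they are $1,2,3$, and both $a^2$ and $b$ are $\tau^2(1+O(\tau^{-3}))$, so $a^2=b$. In either case Lemma \ref{coprime} is contradicted.

For $(3,2,1)$, take $Q=(1,0)$, $P=(0,1)$ and $R=(x,y)$. Lemma \ref{triple} and $F(x,y)=1$ give
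$$
y^4=y-vx,\quad x^5=x^2-uxy+(u^2-v)y^2,\quad x^3+ux^2y+vxy^2+y^3=1 .
$$
Let $k$ be the integer $(y^3-1)/x$. The first and third equations give $v=-ky$ and $uy=k^2-x$, and the second becomes
$$
x^5=k^4-2xk^2+3x^2+k .
$$
This projective quintic is smooth modulo $2$: the partial derivative with respect to $k$ is odd, and the single point at infinity is smooth. So it has genus $6$. By Proposition \ref{siegel}, $|x|=b$ is bounded, whereas $b\sim\tau^4$.
\end{proof}

\begin{prop}\label{z2}
The case $z=1$ does not occur.
\end{prop}
\begin{proof}
By Lemma \ref{split}, we can write $\{Q,R\}=\{B,C\}$ with $B=(1,0)$, $P=(0,1)$ and $C=(t,\pm1)$. Write $P^*=P^{1+m+n}B^{-m}C^{-n}$. By Proposition \ref{quant} and \eqref{ij}, $C$ has size $p$, $B$ has size $np/m$, and $|t|\sim\tau^{\rho(P)-\rho(B)}$. In particular $m\ge n$.

If $m=n$, then $|t|=1$ and $P\pm Q\pm R=0$. If one of these solutions is the sum of the other two, then in the basis formed by those two we have $u+v=-1$, and $F$ is some $F_{1,t'}$. Otherwise $P+Q+R=0$ and $u+v=-3$, contrary to Proposition \ref{thomas}.

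So $m>n$ and $|t|\to\infty$. As $F(t,-1)=1$ would imply $t\mid2$, we have $C=(t,1)$ and $v=-t^2-ut$. By \eqref{list}, $(m,n)$ is $(2,1)$, $(3,1)$ or $(3,2)$, and Lemma \ref{triple} applies. In the first case $u=t-t^4$ and $F=F_{3,t}$. In the second case $u^2=t^2(t^3-2)$, which bounds $t$. In the third case
$$
u^2+(t^7-t)u+2t^8-6t^5+4t^2=0 .
$$
The discriminant of this quadratic is $t^2\bigl((t^6-5)^2+24t^3-40\bigr)$, which is not a square for large $|t|$. Each case contradicts the choice of our sequence.
\end{proof}

\section{Configurations of Larger Index}\label{More}

\subsection{Rows of the lattice}

We now have $z\ge2$. By Lemma \ref{lattice}, no point of $\Gamma$ lies strictly between $pe_1$ and $qe_2$. Define
$$
\phi(x_1e_1+x_2e_2)=\frac{x_1}p+\frac{x_2}q-1,
$$
and write $\phi(\Gamma)=\kappa\mathbb Z$ with $\kappa>0$. The points of $\Gamma$ with a given value of $\phi$ form a progression with difference $pe_1-qe_2$, which we call a row. Since $\phi(re_3)=-z\kappa$,
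\begin{equation}\label{zk}
z\kappa=\frac rp+\frac rq+1 .
\end{equation}
The row $\phi=-\kappa$ contains none of the five solutions. So \emph{each of its points has a coordinate that is at least $2$}.

One point of this row lies in the triangle with vertices $pe_1,qe_2,re_3$, with barycentric coordinate $1/z$ at $re_3$. Hence $(z-1)p+r\ge2z$. As $r<5$ and $p<5/4$, we obtain
\begin{equation}\label{zbound}
z\le4,\qquad\text{and}\qquad z\le3\ \text{ if }p<1 .
\end{equation}
By \eqref{zk}, $\kappa p\ge(2r+p)/z\ge4-5p/4$, and so $p+2\kappa p>5$. It follows that $\phi(p^*e_1)=\kappa$. Put $m=\kappa+1$, so that $p^*=mp$, and $m\ge4$ by Lemma \ref{four}. We now have
$$
\Gamma=pe_1+\mathbb Z\,\kappa pe_1+\mathbb Z\,(pe_1-qe_2).
$$
Thus $j=r/q$ and $q^*/q$ are integers. With $\nu=q/p$, we get
\begin{equation}\label{jk}
1+\nu=\frac{z\kappa-1}{j},\qquad q^*=(k\kappa+1)q,
\end{equation}
where $k$ is a positive integer and $k\kappa\in\mathbb Z$.

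The row $\phi=-\kappa$ consists of the points
$$
-ape_1-bqe_2=(2ap-bq,\ 2bq-ap,\ -ap-bq),\qquad b\in\mathbb Z,\quad a+b+2=m .
$$
For $b=0$ the first coordinate is at least $2$. From now on, let $b\ge0$ be the largest integer with this property; then $a>0$. At the next point of the row, the first and third coordinates are less than $2$. Therefore
\begin{equation}\label{row}
2ap-bq\ge2,\qquad 2(b+1)q-(a-1)p\ge2 .
\end{equation}

\begin{lemma}\label{rows}
We have $k=1$, and $(a,b)$ is $(2,1)$, $(2,2)$, $(3,2)$, $(3,3)$ or $(4,3)$.
\end{lemma}
\begin{proof}
Divide \eqref{row} and $p+q\ge1$ by $p$, and use $1/p>m/5$. This gives
\begin{equation}\label{nu}
5b\nu<8a-2b-4,\qquad 10(b+1)\nu>7a+2b-1,\qquad 5\nu>a+b-3 .
\end{equation}
As $\nu\le1$, we have $7a<8b+11$ and $a<8-b$. The former excludes $b=0$, because $m\ge4$. Eliminating $\nu$ from \eqref{nu}, we find
$$
6b^2+11b+8<a(9b+16),\qquad b^2-b+4<a(8-b)<(8-b)^2 .
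$$
So $b\le3$, and for $b=1,2,3$ we have, respectively,
\begin{equation}\label{arange}
1<a<\tfrac{19}7,\qquad \tfrac{27}{17}<a<\tfrac{27}7,\qquad \tfrac{95}{43}<a<5 .
\end{equation}
If $k=1$, then $a$ is an integer and we obtain the stated list.

Eliminating $p$ from \eqref{row} gives $(3ab+4a+b)q\ge6a-2$. Since $q^*<5$,
$$
\bigl(k(a+b+1)+1\bigr)(6a-2)<5(3ab+4a+b).
$$
For $k\ge3$ this gives $a<1$ when $b=1$, and $a<4/3$ when $b=2,3$, contrary to \eqref{arange}. For $k=2$ it gives $a<8/5$, $a<2$ and $a<12/5$ when $b=1,2,3$. As $2a$ is then an integer, only $(a,b)=(3/2,1)$ survives. In this case $\kappa=7/2$ and $q<5/8$, and \eqref{row} yields $p<1$ and $5/8<\nu<5/7$. By \eqref{zbound} and \eqref{jk}, the integer $j$ lies in $(3.5,3.7)$ or in $(5.5,5.9)$, which is absurd.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}

By Lemma \ref{rows}, $m$ is an integer between $5$ and $9$. So $p<1$ and $z\in\{2,3\}$. We have $\rho(P^*)=m\rho(P)$, $\rho(Q^*)=m\rho(Q)$ and $\rho(R)=j\rho(Q)$. Hence $\rho(P)$ and $\rho(Q)$ are coprime, and they are determined by $\nu$.

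The third column of the following table is the range for $\nu$ given by \eqref{nu} and $\nu\leq 1$. The fourth lists all values of $1+\nu=(z(m-1)-1)/j$ that this range allows. The last lists the integers $\delta$ that satisfy
\begin{gather*}
5\delta>\max\bigl(m\rho(P),\rho(R)\bigr),\qquad \delta\le\rho(P)+\rho(Q),\\
2\delta\le2a\rho(P)-b\rho(Q),\qquad 2\delta\le2(b+1)\rho(Q)-(a-1)\rho(P).
\end{gather*}
These conditions come from Proposition \ref{quant}(2), \eqref{gap} and \eqref{row}.
$$
\begin{array}{c|c|c|c|ccc|c}
m&(a,b)&\nu&1+\nu&\rho(P)&\rho(Q)&\rho(R)&\delta\\ \hline
5&(2,1)&(3/4,\,1]&11/6&6&5&30&7\\
6&(2,2)&(17/30,\,4/5)&14/8&4&3&24&5\\
7&(3,2)&(4/5,\,1]&11/6&6&5&30&9\\
 & & &17/9&9&8&72&15\\
8&(3,3)&(13/20,\,14/15)&13/7&7&6&42&12\\
 & & &20/11&11&9&99&\text{none}\\
 & & &20/12&3&2&24&5\\
9&(4,3)&(33/40,\,1]&15/8&8&7&56&15\\
 & & &23/12&12&11&132&\text{none}
\end{array}
$$
In the first five lines, the pair $P,Q$ violates Proposition \ref{quant}(3). In the two other lines where $\delta$ exists, $(\rho(P),\rho(Q^*),\delta)$ is $(3,16,5)$ or $(8,63,15)$, and the pair $P,Q^*$ violates it. So $z\ge2$ is impossible. Together with Proposition \ref{z2}, this shows that the sequence of Section \ref{LC} does not exist, and Theorem \ref{main} is proved.

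\section{The proof of Theorem \ref{neg}}\label{Neg}

Let $D<0$ and $\Delta=|D|^{1/6}$. In \eqref{Lk} we replace $\Delta^2$ by the real cube root of $D$, and we take $\alpha_1$ real. A solution $P$ then has $P_3=\overline{P_2}$, so that $|P_2|\asymp|P|$ and $|P_1|\asymp|P|^{-2}$. Since $H(P)=D^{1/3}(P_1^2-|P_2|^2)$, we have $|P|^2\ll1+|H(P)|/\Delta^2$. Inequality \eqref{same} holds for all pairs of solutions, and Lemmata \ref{trace}, \ref{power} and \ref{index} hold with the same proofs.

If the theorem is false, we take a sequence of counterexamples as in Section \ref{LC}. Let $Q,P,P^*$ be the three smallest solutions. Their sizes satisfy $2q+1\le p$ and $2p+1\le p^*\le5$, and their limits are $qe_1$, $pe_1$, $p^*e_1$. As $p^*\ge3$, the proof of Lemma \ref{lattice} applies. As $p\le2$, no point of $\Gamma$ lies strictly between $qe_1$ and $pe_1$. Since $p-q\ge1$, it follows that $P^*=Q(P/Q)^n$ with $2\le n\le5$. By Lemma \ref{power} and \eqref{disc}, either $u=0$ or $v=u^2$. By Lemma \ref{index}, $F$ is equivalent to one of the two forms in the theorem, a contradiction.

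\end{document}
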